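\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\phi}{\varphi}

\title{Graphs of Small Intersection Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{intersection number} of a graph is the least number of cliques that cover its edges. For all $m=o(n^2/\log^2 n)$, we determine the asymptotics of the logarithm of the fraction of $n$-vertex graphs with intersection number at most $m$. If also $m/n\to\infty$, this fraction is $2^{-(2/9+o(1))n^3/m}$. The case $m=n$ shows that there are $2^{(7/20+o(1))n^2}$ competition graphs of digraphs on $n$ vertices. Furthermore, almost all of these contain three disjoint, nearly complete subgraphs, on about $40$, $30$ and $20$ percent of the vertices.
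\end{abstract}

\section{Introduction}

The \emph{intersection number} $\theta(G)$ of a graph $G$ is the least $m$ for which one can assign a subset of $[m]$ to each vertex, so that two vertices are adjacent exactly when their sets meet. Equivalently, it is the least number of cliques that cover the edges of $G$. Erd\H{o}s, Goodman and P\'osa~\cite{EGP} showed that its maximum over $n$-vertex graphs is $\lfloor n^2/4\rfloor$. Its typical value was studied by Bollob\'as, Erd\H{o}s, Spencer and West~\cite{BESW}. Frieze and Reed~\cite{FR} then proved that $\theta(G)=\Theta(n^2/\log^2 n)$ for almost all graphs; see~\cite{GPW} for extensions.

Here we ask how many graphs have a much smaller intersection number, and what they look like. Counting results of this kind are known for $K_r$-free graphs~\cite{EKR} and for all hereditary properties~\cite{Al,BT}. They do not apply to a condition such as $\theta(G)\le |V(G)|$, since every graph satisfies it once enough isolated vertices are added. Counting the possible covers gives nothing for $m\ge n/2$. We know of no earlier treatment of the problem, and the closest results are those on the typical value mentioned above.

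Let $\cG(n,m)$ be the family of graphs on $[n]$ with $\theta(G)\le m$, and put
\[
p(n,m):=2^{-\binom n2}|\cG(n,m)|=\Pr[\theta(G(n,1/2))\le m].
\]
For a real $c>0$ define
\[
K=K(c):=\lceil 3c\rceil+1,\qquad
\sigma=\sigma(c):=\frac1K+\frac{3(K-1-2c)^2}{K(K^2-1)}.
\]
All logarithms are binary, and $f\sim g$ stands for $f/g\to1$.

\begin{theorem}\label{thm:count}
If $3\le m=o(n^2/\log^2 n)$, then
\[
\log p(n,m)\sim-\tfrac12\,\sigma(m/n)\,n^2 .
\]
In particular, if also $m/n\to\infty$, then $\log p(n,m)\sim-\dfrac{2n^3}{9m}$.
\end{theorem}

The $o(\cdot)$ in the hypothesis cannot be replaced by $O(\cdot)$. Indeed, by~\cite{FR} we have $p(n,m)\to1$ when $m$ is a large constant multiple of $n^2/\log^2n$.

When $m$ is linear in $n$ we also describe a typical member of $\cG(n,m)$. Put
\[
\lambda=\lambda(c):=\frac{6(K-1-2c)}{K(K^2-1)},\qquad
s_j:=\frac1K+\lambda\Big(\frac{K+1}2-j\Big)\quad(1\le j\le K).
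\]
These numbers form a decreasing arithmetic progression with sum $1$. A \emph{$(c,\rho)$-partition} of an $n$-vertex graph is a partition $V_1,\dots,V_K$ of its vertices such that $\big||V_j|-s_jn\big|\le\rho n$ for all $j$, and each of $V_1,\dots,V_{K-1}$ contains at most $\rho n^2$ non-adjacent pairs.

\begin{theorem}\label{thm:structure}
For fixed $c,\rho>0$, all but a $2^{-\Omega(n^2)}$ fraction of the graphs in $\cG(n,\lfloor cn\rfloor)$ have a $(c,\rho)$-partition.
\end{theorem}

The case $m=n$ is a much studied class. The \emph{competition graph} of a digraph joins two vertices if they have a common out-neighbor. For $n\ge3$, the competition graphs of digraphs on $[n]$ are exactly the members of $\cG(n,n)$, whether loops are allowed (Dutton and Brigham~\cite{DB}) or not (Roberts and Steif~\cite{RS}). Apart from the diagonal, their adjacency matrices are the Boolean products $AA^T$ of $n\times n$ zero-one matrices. For $c=1$ we have $K=4$, $\sigma=3/10$ and $(s_1,s_2,s_3,s_4)=(0.4,0.3,0.2,0.1)$.

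\begin{corollary}
There are $2^{(7/20+o(1))n^2}$ competition graphs of digraphs on $[n]$. Almost all of them have three disjoint vertex sets, of sizes $(0.4+o(1))n$, $(0.3+o(1))n$ and $(0.2+o(1))n$, each containing $o(n^2)$ non-adjacent pairs.
\end{corollary}

The lower bound comes from graphs whose vertices split into cliques of sizes $s_jn$. For the upper bound we find in every graph a subgraph that is cheap to describe and that confines all cliques to a small family of containers. This step adapts the fingerprint idea of Kleitman and Winston~\cite{KW}. It reduces the count to an extremal problem about degrees. We solve that problem exactly, using a fractional form of Landau's inequality for the scores in a tournament~\cite{La}.

\section{Notation}

We identify a graph with its edge set, and we regard the empty set as a clique. For a graph $B$ and a vertex set $J$, we write $e(B)$ for the number of edges of $B$, and $\bar e_B(J)$ for the number of unordered pairs in $J$ that are not edges of $B$.

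The parameters $K,\sigma,\lambda,s_j$ always belong to the value of $c$ under discussion. Direct computation gives
\begin{equation}\label{eq:sums}
\sum_j s_j=1,\qquad \sum_j (j-1)s_j=c,\qquad \sum_j s_j^2=\sigma .
\end{equation}
Since $(K-2)/3<c\le (K-1)/3$ and $K\geq 2$, we also have
\begin{equation}\label{eq:sizes}
\frac{2}{K(K+1)}\le\lambda<\frac2{K(K-1)}\le\frac4{K^2},\qquad
0<s_K\le\lambda<1,\qquad \lambda c\le\frac1K\le\sigma\le1 .
\end{equation}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. We denote Lebesgue measure by $\mu$, and the cut norm by $\|W\|_\square=\sup_{X,Y}|\int_{X\times Y}W|$. For a graph $B$ on $[n]$, let $W_B$ be the step function of its adjacency matrix, with the diagonal entries set to $1$.

\section{Simple Bounds}

We begin with two elementary observations. The first already gives $\log|\cG(n,m)|\sim mn$ for $m=o(n)$.

\begin{proposition}
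If $m\le n$, then $2^{m(n-m)}\le|\cG(n,m)|\le2^{mn}$.
\end{proposition}
\begin{proof}
A list of $m$ covering cliques determines the graph, which gives the upper bound. For the lower bound, choose a set $N_x\subseteq[n]\setminus[m]$ for each $x\in[m]$, and take the union of the complete graphs on the sets $\{x\}\cup N_x$. The neighborhood of $x$ is then $N_x$, so different choices give different graphs.
\end{proof}

\begin{lemma}\label{lem:cover}
If the vertices of $G$ are partitioned into cliques $V_1,\dots,V_q$, then
\[
\theta(G)\le q+\sum_j(j-1)|V_j| .
\]
\end{lemma}
\begin{proof}
Use the cliques $V_j$, and the clique $\{x\}\cup(N(x)\cap V_i)$ for each $i<j$ and each $x\in V_j$.
\end{proof}

Three nearly equal parts give $|\cG(n,n)|\ge2^{(1/3-o(1))n^2}$. Unequal parts do better, as we show next.

\section{Lower Bound}

In this section we optimize the sizes of the parts in Lemma~\ref{lem:cover}.

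\begin{theorem}\label{thm:lower}
If $m\ge3$, then $\log p(n,m)\ge-\frac12\sigma(m/n)n^2-7n$.
\end{theorem}

The same optimization will be needed for the upper bound, so we carry it out for an arbitrary total size. Given $c$, and hence $\lambda$, define for $u\ge0$
\[
\phi(u):=\min_{k\ge1}\Big(\frac uk+\frac{\lambda(k-1)}2\Big),\qquad
\Phi(u):=\int_0^u\phi,\qquad u_j:=\frac{\lambda j(j+1)}2\quad(j\ge0),
\]
where $k$ ranges over the integers. On $[u_{j-1},u_j]$ the minimum is attained at $k=j$. Thus $\phi$ has slope $1/j$ there, $\phi(u_j)=j\lambda$, and
\begin{equation}\label{eq:phi}
\phi(u)=\sum_{j\ge1}\frac{\min(u,u_j)}{j(j+1)} .
\end{equation}
The inverse function of $\phi$ is $a\mapsto\sum_{j\ge1}(a-(j-1)\lambda)_+$, where $x_+=\max(x,0)$. By \eqref{eq:sizes}, it follows that
\begin{equation}\label{eq:tails}
\phi(s_j+\dots+s_K)=s_j\qquad(1\le j\le K).
\end{equation}

\begin{lemma}\label{lem:opt}
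Among nonnegative sequences $(a_j)_{j\geq 1}$ with sum $u$, the minimum of
\[
\sum_j\Big(\frac{a_j^2}2+\lambda(j-1)a_j\Big)
\]
is $\Phi(u)$, and it is attained only by $a_j=(\phi(u)-(j-1)\lambda)_+$. In particular, $\Phi(1)=\sigma/2+\lambda c$.
\end{lemma}
\begin{proof}
Put $a=\phi(u)$. The stated sequence has sum $u$. Its $j$-th term is the unique minimizer over $x\ge0$ of $x^2/2+\lambda(j-1)x-ax$. Hence it is the unique optimal sequence, and the minimum is
\[
au-\frac12\sum_j(a-(j-1)\lambda)_+^2 .
\]
This is a continuous, piecewise smooth function of $u$ that vanishes at $0$. Its derivative is $a+\phi'(u)\big(u-\sum_j(a-(j-1)\lambda)_+\big)=\phi(u)$, so it equals $\Phi(u)$. The last assertion follows from \eqref{eq:sums} and \eqref{eq:tails}.
\end{proof}

Apply the lemma with the parameters of $c'$ to the sequence $(s_j)$ of $c$. This gives, for all $c,c'>0$,
\begin{equation}\label{eq:lip}
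\sigma(c')\le\sigma(c)+2\lambda(c')(c-c').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the parameters of $c=(m-2)/(n+3)$. Put $t_j=\lfloor n\sum_{i>j}s_i\rfloor$ for $0\le j\le K$, and fix a partition of $[n]$ with $|V_j|=t_{j-1}-t_j$. Then $|V_j|\le s_jn+1$, and
\[
K+\sum_j(j-1)|V_j|=K+\sum_{j\ge1}t_j\le 3c+2+cn=m .
\]
By Lemma~\ref{lem:cover}, every graph in which all the $V_j$ are cliques belongs to $\cG(n,m)$. Therefore
\[
-\log p(n,m)\le\sum_j\binom{|V_j|}2\le\frac12\sum_j(s_jn+1)s_jn=\frac{\sigma(c)n^2+n}2 .
\]
Finally, $m/n-c=(3c+2)/n\le(K+1)/n$, and $\lambda(K+1)\le3$ by \eqref{eq:sizes}. So \eqref{eq:lip} gives $\sigma(c)\le\sigma(m/n)+6/n$.
\end{proof}

\section{Structural Tools for the Upper Bound}

\subsection{Cores and Containers}\label{sec:cores}

Let $n\ge2$ and $0<\eps\le1/2$, and put
\[
D:=\eps^{-1}\log(2n),\qquad t:=\lceil2D/\eps\rceil,\qquad h:=2t\log(n+1)=O(\eps^{-2}\log^2n).
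\]

\begin{definition}
Let $G$ be a graph on $[n]$, and start with the empty graph $B$. As long as $G$ has a nonempty clique $Q$ with $\bar e_B(Q)\ge D|Q|$, take the lexicographically first one and add all its pairs to $B$. The final graph is the \emph{core} of $G$, denoted $B(G)$.
\end{definition}

Thus $B=B(G)$ is a subgraph of $G$, and
\begin{equation}\label{eq:sparse}
\bar e_B(Q)<D|Q|\quad\text{for every nonempty clique $Q$ of $G$.}
\end{equation}

\begin{lemma}\label{lem:cores}
We have $\sum_B2^{-\eps e(B)}\le n^2$, where $B$ ranges over the distinct cores of graphs on $[n]$.
\end{lemma}
\begin{proof}
A core with $b$ edges is a union of complete graphs whose orders sum to at most $b/D$. List their vertices, marking the last vertex of each. This describes the core by a word of length at most $b/D$ over an alphabet of size $2n$. There are at most $2(2n)^{b/D}=2\cdot2^{\eps b}$ such words. Now sum over $0\le b\le\binom n2$.
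\end{proof}

Given $B$, order $[n]$ by increasing degree in $B$, breaking ties by label. Call a set $S\subseteq[n]$ a \emph{fingerprint} if $|S|\le2t$. There are at most $2^h$ fingerprints. If $|S|<t$, put $I(S)=\emptyset$. Otherwise let $T$ be the first $t$ vertices of $S$, and let $I(S)$ consist of the vertices that come after all of $T$ and have at least $(1-\eps)t$ neighbors in $T$ in the graph $B$. The \emph{container} $I(S)$ depends only on $B$ and $S$.

\begin{lemma}\label{lem:containers}
The containers have the following properties.
\begin{enumerate}
\item[(i)] Every $x\in I(S)$ satisfies $\deg_B(x)\ge(1-\eps)|I(S)|$.
\item[(ii)] If $B=B(G)$, then every clique $Q$ of $G$ has a fingerprint $S$ with $S\subseteq Q\subseteq S\cup I(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), count the edges of $B$ between $T$ and $I(S)$. Since $x$ comes after $T$,
\[
(1-\eps)t\,|I(S)|\le\sum_{y\in T}\deg_B(y)\le t\deg_B(x).
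\]

For (ii), take $S=Q$ if $|Q|<t$. Otherwise let $T$ be the first $t$ vertices of $Q$, and put $Z=Q\setminus(T\cup I(T))$. In $B$, each vertex of $Z$ has more than $\eps t\ge2D$ non-neighbors in $T$. By \eqref{eq:sparse},
\[
2D|Z|\le\bar e_B(T\cup Z)<D(t+|Z|),
\]
so $|Z|<t$. Hence $S=T\cup Z$ is a fingerprint, and $I(S)=I(T)$.
\end{proof}

\subsection{An Inequality for Degrees}\label{sec:degrees}

Fix $c>0$. For a graphon $W$ and an integer $k\ge1$, put
\[
d(x):=\int W(x,y)\,dy,\qquad w(x):=\min\Big(\frac1k,\frac\lambda{d(x)}\Big),
\]
where $\lambda/0=\infty$, and define
\[
F_k(W):=\frac12\iint\Big(W(x,y)+\big(1-W(x,y)\big)\min\big(w(x),w(y)\big)\Big)\,dx\,dy .
\]
The case $k=1$ suffices when $m$ is linear in $n$. Larger values of $k$ will reduce the cost of listing the fingerprints when $m$ is large.

\begin{theorem}\label{thm:ineq}
Every graphon $W$ satisfies
\[
F_k(W)\ge\frac\sigma2+\lambda c-\frac{\lambda(k-1)}2 .
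\]
If $k=1$ and equality holds, then there are disjoint sets $X_1,\dots,X_{K-1}$ with $\mu(X_j)=s_j$ such that $W=1$ almost everywhere on each $X_j\times X_j$.
\end{theorem}

We view $W$ as the set of ties in a tournament. Write $y\prec x$ if $(d(y),y)$ precedes $(d(x),x)$ lexicographically, and put
\[
P(x,y):=(1-W(x,y))\,\mathbf 1[y\prec x],\qquad r(x):=\int P(x,y)\,dy .
\]
Then $P(x,y)+P(y,x)+W(x,y)=1$ for $x\ne y$. Since $w$ is non-increasing along $\prec$,
\begin{equation}\label{eq:F}
F_k(W)=\int\Big(\frac{d(x)}2+r(x)w(x)\Big)dx .
\end{equation}
Let $x$ and $U$ be independent and uniform in $[0,1]$, and put $Y=r(x)+d(x)U$. Then $0\le Y\le1$ and $\E Y=1/2$. The next lemma says that $Y$ is no more spread out than $U$.

\begin{lemma}\label{lem:landau}
For every $u\ge0$ we have $\E\min(Y,u)\ge\E\min(U,u)$. Suppose that equality holds for some $0<u<1$, and put $f(x)=\Pr_U[r(x)+d(x)U\le u]$. Then $\int f=u$, and for almost all $(x,y)$,
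\begin{equation}\label{eq:equality}
P(x,y)f(x)(1-f(y))=0,\qquad W(x,y)(f(x)-f(y))=0 .
\end{equation}
\end{lemma}
\begin{proof}
For $u\ge1$ both sides are $1/2$. For $u<1$ the claim is that $\E(u-Y)_+\le u^2/2$. Integrating over $U$ gives
\[
\E(u-Y)_+=u\int f-\frac12\int(2rf+df^2).
\]
Moreover,
\begin{align*}
\int(2rf+df^2)&=\iint\Big(P(x,y)f(x)+P(y,x)f(y)+W(x,y)\frac{f(x)^2+f(y)^2}2\Big)\\
&=\Big(\int f\Big)^2+\Delta,
\end{align*}
where
\[
\Delta=\iint\Big(2P(x,y)f(x)(1-f(y))+\frac12W(x,y)(f(x)-f(y))^2\Big)\ge0 .
\]
Hence $2\E(u-Y)_+=u^2-(u-\int f)^2-\Delta$, and all the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
For $r,d\ge0$ put $\psi(r,d)=\E\phi(r+dU)$. The definition of $\phi$ gives
\begin{equation}\label{eq:psi1}
\psi(r,d)\le\frac d2+\frac rk+\frac{\lambda(k-1)}2 .
\end{equation}
Next, take the optimal sequence with sum $r$ in Lemma~\ref{lem:opt}, and insert $d$ as a new first term. This shows that $\Phi(r+d)\le\Phi(r)+d^2/2+\lambda r$. So for $d>0$,
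\begin{equation}\label{eq:psi2}
\psi(r,d)=\frac{\Phi(r+d)-\Phi(r)}d\le\frac d2+\frac{\lambda r}d .
\end{equation}
By the uniqueness in Lemma~\ref{lem:opt}, equality here forces $d=\phi(r+d)$. Combining \eqref{eq:F}, \eqref{eq:psi1} and \eqref{eq:psi2}, and then \eqref{eq:phi} and Lemma~\ref{lem:landau}, we obtain
\begin{equation}\label{eq:chain}
F_k(W)+\frac{\lambda(k-1)}2\ \ge\ \E\phi(Y)\ \ge\ \E\phi(U)=\Phi(1)=\frac\sigma2+\lambda c .
\end{equation}

Now suppose that $k=1$ and that both inequalities in \eqref{eq:chain} are equalities. We ignore null sets from here on. Put $v=r+d$, and define
\[
\Omega_0=\{x: v(x)\le\lambda\},\qquad\Omega_j=\{x:u_j<v(x)\le u_{j+1}\}\quad(j\ge1).
\]
Recall that $u_1=\lambda$. The first equality says that $\psi(r,d)=d/2+r\min(1,\lambda/d)$ at every point. We have $\phi(u)\le u$, strictly so for $u>\lambda$. Thus outside $\Omega_0$ we have $\psi(r,d)<d/2+r$. It follows that there $d>\lambda$, equality holds in \eqref{eq:psi2}, and $d=\phi(v)$. As $u-\phi(u)$ is non-decreasing,
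\begin{equation}\label{eq:r}
r=v-\phi(v)\le u_{j+1}-(j+1)\lambda=u_j\quad\text{on }\Omega_j\qquad(j\ge1).
\end{equation}

Fix $j\ge1$ with $\mu(\Omega_j)>0$. Then $u_j<1$. By \eqref{eq:phi} and the second equality, Lemma~\ref{lem:landau} holds with equality at $u=u_j$. The corresponding function $f$ equals $1$ exactly on $A=\Omega_0\cup\dots\cup\Omega_{j-1}$. By \eqref{eq:equality},
\begin{equation}\label{eq:order}
f(x)>f(y)\quad\Longrightarrow\quad W(x,y)=0\ \text{ and }\ P(y,x)=1 .
\end{equation}
Let $y\in\Omega_j$. By \eqref{eq:order}, $P(y,\cdot)=1$ on $A$. We claim that $P(y,\cdot)=0$ outside $A$. If $f(y)>0$, this follows from \eqref{eq:equality}. If $f(y)=0$, then \eqref{eq:r} and \eqref{eq:order} give
\[
u_j\ge r(y)\ge\mu\{f>0\}\ge\int f=u_j .
\]
So $f$ takes only the values $0$ and $1$, and $r(y)=\mu(A)$, which again proves the claim.

By the claim, $P=0$ on $\Omega_j\times\Omega_j$, and so $W=1$ there. By \eqref{eq:order}, applied for every $j$, we have $W=0$ between different classes. Hence on $\Omega_j$ we have $d=\mu(\Omega_j)$ and $r=\mu(A)$, so that
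\[
\mu(\Omega_j)=\phi\big(\mu(\Omega_0\cup\dots\cup\Omega_j)\big).
\]
Also $\mu(\Omega_0)\le\lambda$, by the identity $\int f=u$ at $u=u_1$.

Finally, remove the classes of positive measure one at a time, starting from the highest. Suppose that the remaining measure is $s_i+\dots+s_K$ with $i<K$. This exceeds $\lambda$, so the highest remaining class is not $\Omega_0$. By \eqref{eq:tails} it has measure $s_i$, and we take it as $X_i$.
\end{proof}

To pass from equality to near equality we use the compactness theorem of Lov\'asz and Szegedy.

\begin{theorem}[\cite{LS}]\label{thm:compact}
Every sequence of graphons has a subsequence that converges to a graphon in the cut norm, after a suitable measure preserving bijection of $[0,1]$ is applied to each term.
\end{theorem}

\begin{corollary}\label{cor:stability}
For all $c,\rho>0$ there is $\delta>0$ such that, for large $n$, every graph $B$ on $[n]$ with no $(c,\rho)$-partition satisfies $F_1(W_B)\ge\sigma/2+\lambda c+\delta$.
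\end{corollary}
\begin{proof}
The functional $F_1$ is invariant under measure preserving bijections. It is also continuous in the cut norm. Indeed, convergence in this norm implies convergence of $d$, and hence of $w$, in $L^1$. Moreover, $\min(w(x),w(y))=\int_0^1\mathbf 1[w(x)>\tau]\mathbf 1[w(y)>\tau]\,d\tau$ is an average of indicators of product sets.

If the statement fails, there are graphs $B_n$ with no $(c,\rho)$-partition, for a sequence of $n\to\infty$, such that $F_1(W_{B_n})\to\sigma/2+\lambda c$. By Theorem~\ref{thm:compact} we may assume that rearrangements $W_n$ of $W_{B_n}$ converge to a graphon $W$. This graphon attains equality in Theorem~\ref{thm:ineq}. Take the sets $X_1,\dots,X_{K-1}$ given there, and let $X_K$ be the rest of $[0,1]$.

Each vertex of $B_n$ corresponds to a cell of measure $1/n$ in $W_n$. Independently for each vertex, pick a uniform point in its cell, and put the vertex in $V_j$ if this point is in $X_j$. With high probability $|V_j|=(s_j+o(1))n$ for all $j$. For $j<K$, the expected value of $\bar e_{B_n}(V_j)$ is at most $n^2\int_{X_j\times X_j}(1-W_n)=o(n^2)$. Thus $B_n$ has a $(c,\rho)$-partition for large $n$, a contradiction.
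\end{proof}

\section{Upper Bound}

We now combine the two tools. Section~\ref{sec:cores} yields the following estimate, in which $F_k$ is defined using the parameter $\lambda$ of an arbitrary $c>0$.

\begin{lemma}\label{lem:main}
Let $\cB$ be a family of graphs on $[n]$ with $F_k(W_B)\ge F$ for all $B\in\cB$. Then $G=G(n,1/2)$ satisfies
\[
\log\Pr[\theta(G)\le m,\ B(G)\in\cB]\le-(1-\eps)\Big(Fn^2-(1+2\eps)\lambda mn-\frac{mh}k-n\Big)+3\log n .
\]
\end{lemma}
\begin{proof}
Fix a core $B\in\cB$. For $x\in[n]$ put $w(x)=\min\big(1/k,\ \lambda n/(\deg_B(x)+1)\big)$. This is the weight that Section~\ref{sec:degrees} assigns to the cell of $x$ in $W_B$. Let $M$ be the sum of $\min(w(x),w(y))$ over the unordered pairs that are not edges of $B$. Then
\[
n^2F_k(W_B)=e(B)+n/2+M .
\]
Put $\Gamma=M-(1+2\eps)\lambda mn-mh/k$. We claim that
\begin{equation}\label{eq:oneB}
\Pr[\theta(G)\le m,\ B(G)=B]\le n\,2^{-e(B)-\Gamma_+}.
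\end{equation}
For $\Gamma\le0$ this holds because $B(G)\subseteq G$. So assume that $\Gamma>0$.

Let $\mathbf S=(S_1,\dots,S_m)$ be a sequence of fingerprints, and let $J$ be an initial segment of $[n]$ in the degree order of $B$. Define
\[
\gamma(J,\mathbf S):=\bar e_B(J)-\sum_{i=1}^m|I(S_i)\cap J| .
\]
Let $\mathcal E(J,\mathbf S)$ be the event that $B\subseteq G$ and that $G[J]$ is a union of complete graphs on sets $(S_i\cap J)\cup Y_i$, for some $Y_i\subseteq I(S_i)\cap J$. There are $2^{\sum_i|I(S_i)\cap J|}$ choices of the sets $Y_i$. Each choice, together with the condition $B\subseteq G$, prescribes $e(B)+\bar e_B(J)$ pairs. Therefore
\[
\Pr[\mathcal E(J,\mathbf S)]\le2^{-e(B)-\gamma(J,\mathbf S)}.
\]

Suppose that $B(G)=B$ and that $G$ is covered by $m$ cliques. Let $\mathbf S$ list their fingerprints from Lemma~\ref{lem:containers}(ii). Then $\mathcal E(J,\mathbf S)$ holds for every $J$, and we choose $J$ by averaging. Take $\tau$ uniform in $[0,1]$ and let $J=\{x:w(x)>\tau\}$. This is an initial segment. It is nonempty with probability at most $1/k$, and $\E\,\bar e_B(J)=M$. By Lemma~\ref{lem:containers}(i),
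\[
\E|I(S_i)\cap J|=\sum_{x\in I(S_i)}w(x)\le\frac{\lambda n}{1-\eps}\le(1+2\eps)\lambda n .
\]
Consequently
\[
\E\big[\gamma(J,\mathbf S)-mh\,\mathbf 1[J\ne\emptyset]\big]\ge\Gamma>0 .
\]
The expression in brackets vanishes for $J=\emptyset$. So some nonempty initial segment $J$ satisfies $\gamma(J,\mathbf S)\ge\Gamma+mh$. There are at most $n2^{mh}$ pairs $(J,\mathbf S)$ with this property, and a union bound over them proves \eqref{eq:oneB}.

The right side of \eqref{eq:oneB} is at most $n\,2^{-\eps e(B)}\,2^{-(1-\eps)(e(B)+\Gamma)}$, and
\[
e(B)+\Gamma\ge Fn^2-(1+2\eps)\lambda mn-\frac{mh}k-n .
\]
Summing over $B$ with Lemma~\ref{lem:cores} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $c=m/n$. By hypothesis $K=o(n/\log^2n)$. Since $\sigma\ge1/K$, we get
\begin{equation}\label{eq:small}
n\log^2n=o(\sigma n^2).
\end{equation}
Thus Theorem~\ref{thm:lower} gives $\log p(n,m)\ge-(1/2+o(1))\sigma n^2$.

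For the other direction fix a small $\eps>0$, and let $k=\lceil\eps K\rceil$. Apply Lemma~\ref{lem:main} to the family of all graphs, with the value $F=\sigma/2+\lambda c-\lambda(k-1)/2$ supplied by Theorem~\ref{thm:ineq}. By \eqref{eq:sizes},
\[
\frac{\lambda(k-1)}2\le\frac{2\eps}K\le2\eps\sigma,\qquad
2\eps\lambda c\le2\eps\sigma,\qquad
\frac{mh}k\le\frac{nh}{\eps}=O(\eps^{-3}n\log^2n).
\]
Together with \eqref{eq:small}, these give
\[
\log p(n,m)\le-(1-\eps)\Big(\frac12-4\eps-o(1)\Big)\sigma n^2 .
\]
As $\eps$ is arbitrary, the first assertion follows. For the second, note that $K\sim3c$ as $c\to\infty$, and so $\sigma(c)\sim\frac1{3c}+\frac1{9c}=\frac4{9c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $m=\lfloor cn\rfloor$, and let $\cB$ be the family of graphs with no $(c,\rho)$-partition. If $G\in\cB$, then its subgraph $B(G)$ is also in $\cB$. Take $\delta$ from Corollary~\ref{cor:stability}. Lemma~\ref{lem:main}, with $k=1$ and a sufficiently small fixed $\eps$, gives for large $n$
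\[
\log\Pr[\theta(G)\le m,\ G\in\cB]\le-\Big(\frac\sigma2+\frac\delta2\Big)n^2 .
\]
On the other hand, $\log p(n,m)\ge-\sigma n^2/2-O(n)$ by Theorem~\ref{thm:lower} and \eqref{eq:lip}. The ratio of the two probabilities is $2^{-\Omega(n^2)}$.
\end{proof}

\begin{remark}
For fixed $c$, taking $k=1$ and $\eps=n^{-1/3}\log^{2/3}n$ in Lemma~\ref{lem:main} gives an explicit error term:
\[
\log|\cG(n,\lfloor cn\rfloor)|=\frac{1-\sigma(c)}2\,n^2+O_c\big(n^{5/3}\log^{2/3}n\big).
\]
\end{remark}

\section{Concluding Remarks and Open Problems}

Our results determine the logarithm of $p(n,m)$ to first order. They do not give an asymptotic formula for $|\cG(n,m)|$ itself. Such a formula would require understanding the smallest part $V_K$, about which Theorem~\ref{thm:structure} says nothing. No first-order estimate can settle this, since the proof of Lemma~\ref{lem:cover} works equally well when the last part is an independent set.

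It would be interesting to find the lower tail of $\theta(G(n,1/2))$ when $m$ is a small constant multiple of $n^2/\log^2n$. In that range the fingerprints carry as much information as the containers, and our argument no longer gives a sharp constant.

Finally, we have counted the competition graphs of arbitrary digraphs. For acyclic digraphs the covering cliques must in addition be compatible with an ordering of the vertices~\cite{DB}. We do not know the exponent in that case.

\end{document}
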